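\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\ }

\begin{document}

\title[A short proof of the specialization of bimeromorphic types]{A short proof of the specialization of bimeromorphic types for locally Moishezon families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Chen--S. Rao--I-H. Tsai proved that if two locally Moishezon families over a curve have fibers with canonical singularities and non-negative Kodaira dimension, then their fibers are bimeromorphic either over every point or over at most countably many points. We give a short proof that uses no cycle spaces, no deformation theorem for plurigenera and no deformation theorem for canonical singularities. A bimeromorphic map between two very general fibers is spread out by replacing its coefficients with Puiseux series. It is then specialized by comparing two vanishing orders of a single pluricanonical form. The same proof applies to log terminal fibers.
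\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether birational equivalence passes from the general fibers of two families to their special fibers is an old question. T. Matsusaka--D. Mumford \cite{MM64} treated smooth families with non-ruled special fibers. In characteristic zero, M. Kontsevich--Y. Tschinkel \cite{KT19} settled the question for all smooth proper algebraic families, and J. Nicaise--J. C. Ottem \cite{NO21} showed that the locus of birational fibers in such families is a countable union of closed sets. Singular fibers need an additional hypothesis: by B. Totaro \cite{T16}, rationality can be lost in a limit with terminal singularities.

For singular families of complex analytic spaces, J. Chen--S. Rao--I-H. Tsai obtained the following main theorem of \cite{CRT25}.

\begin{thm}[{\cite[Theorem 1.8]{CRT25}}]\label{main}
Let $\pi_1:\X\to S$ and $\pi_2:\Y\to S$ be locally Moishezon families all of whose fibers have canonical singularities. Suppose that $\kappa(X_t)\ge 0$ for all $t\in S$. Then the set
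\[
U_b:=\{t\in S: X_t\text{ is bimeromorphic to }Y_t\}
\]
is at most countable or equal to $S$.
\end{thm}

Since $S$ is a curve, its at most countable subsets are exactly the at most countable unions of proper analytic subsets, which is the wording of \cite{CRT25}.

The proof in \cite{CRT25} has two halves. The first constructs a bimeromorphic map between the total spaces after a base change. It uses the relative Barlet cycle space, A. Fujiki's properness theorem for its components, and intersection numbers of cycles. The second shows that this map is bimeromorphic on every fiber. It uses S. Takayama's semi-continuity and invariance theorems for plurigenera \cite{Tk07} and Y. Kawamata's theorem on deformations of canonical singularities \cite{Kw99}. The later rigidity theorems of M.-L. Li \cite{Li26} and S. Rao--K. Wang \cite{RW26}, which compare a smooth family with a fixed manifold, also go through cycle spaces.

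We prove Theorem \ref{main} without these tools. Besides resolution of singularities and textbook complex analytic geometry, we need only one application of the Kawamata--Viehweg vanishing theorem, on a resolution of a neighborhood of a point.

\subsection{Conventions and notation}\label{conv}
We use the terminology of \cite{CRT25}. A \emph{family} $\X\to S$ is a proper surjective holomorphic map with connected fibers and irreducible general fiber, where $\X$ is normal and $S$ is a connected smooth curve. Thus $\X$ is irreducible and flat over $S$. The fiber $X_t$ carries its natural structure of analytic subspace. The family is \emph{locally Moishezon} if, over a small disk $\Delta$ around any point of $S$, it is bimeromorphic over $\Delta$ to a closed analytic subset of some $\mathbb P^N\times\Delta$.

A family is \emph{universally normal} if its total space stays normal under base change by non-constant maps of smooth curves. Families with normal fibers have this property, because a space that is flat over a manifold with normal fibers is normal.

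The plurigenera $P_m$, the Kodaira dimension $\kappa$ and the bimeromorphic type of an irreducible compact space are those of a resolution of its reduction. ``Countable'' includes finite. The coordinate $t$ of a disk $\Delta$ is also regarded as a function on any space over $\Delta$.

For a normal space $V$, let $\omega_V^{[m]}$ be the sheaf of holomorphic $m$-canonical forms on the smooth locus of $V$. It is a coherent $\OO_V$-module, and its sections pull back to meromorphic forms on any resolution. The space $V$ has \emph{canonical singularities} if some $\omega_V^{[r]}$, $r\geq1$, is invertible and its local generators pull back to holomorphic forms. Taking $r$-th powers, one sees that the local sections of every $\omega_V^{[m]}$, $m\ge1$, then pull back to holomorphic forms.

\subsection{Summary of the argument on fiberwise bimeromorphism}
In place of the plurigenus count of \cite{CRT25} we prove the following criterion, which has no Moishezon hypothesis.

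\begin{thm}[= Theorem \ref{fiberwise}]
Let $\X\to\Delta$ and $\Y\to\Delta$ be families such that $X_0$ and $Y_0$ have canonical singularities and $\kappa(X_t)\ge0$ for uncountably many $t$. Then every bimeromorphic map $\X\dashrightarrow\Y$ over $\Delta$ induces a bimeromorphic map $X_0\dashrightarrow Y_0$.
\end{thm}

On a common resolution, $X_0$ and $Y_0$ become prime divisors $C$ and $D$. If $C\neq D$, we show that a nonzero pluricanonical form vanishes to higher order along $D$ than along $C$. By symmetry the reverse also holds, which is absurd.

Comparing such orders is the idea behind the weight function of M. Kontsevich--Y. Soibelman \cite{KS06} and M. Musta\c t\u a--J. Nicaise \cite{MN15}. The inequality we need, Proposition \ref{order}, is a form of inversion of adjunction, and we do not claim it as new. When $K_\X$ is $\Q$-Cartier it goes back to V. V. Shokurov and J. Koll\'ar \cite[Theorems 5.48 and 5.50]{KM98}. Algebraic versions without that assumption appear in the works of A. Chiecchio \cite{Ch13} and K. Sato--S. Takagi \cite{ST23}. We prove it directly, by running the Koll\'ar--Shokurov argument on a form of least vanishing order instead of a local generator.

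\subsection{Summary of the argument on specialization}
A projective family over a small disk is defined by equations whose coefficients generate a countable ring. Evaluation at a very general point is injective on this ring. Hence any finite set of algebraic identities on the fiber over that point can be transported to the field of convergent Puiseux series at any other point. This replaces the cycle space argument (Proposition \ref{spread}). The device is the classical Lefschetz principle; for its use on very general fibers of algebraic families, see C. Vial \cite[Lemma 2.1]{V13}.

Chen--Rao--Tsai also state a more general form of Theorem \ref{main}, in which an inequality between plurigenera replaces the hypothesis on singularities. We recover it as Theorem \ref{general}. There, and only there, we keep their plurigenus count and its appeal to Takayama's theorem, so the simplification for that statement consists in removing the cycle spaces.

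\subsection{Organization of the paper}
Section \ref{s2} records the standard facts that we use. Section \ref{s3} proves the criterion for fiberwise bimeromorphism. Section \ref{s4} constructs the bimeromorphic map between the total spaces and deduces Theorem \ref{main}.

\section{Preliminaries: modifications and local vanishing}\label{s2}

A proper modification of a normal space is an isomorphism outside an analytic subset of codimension at least two in the target. In particular, every prime divisor has a strict transform, which is bimeromorphic to it.

We use Hironaka's resolution theorem and Chow lemma \cite{AHV18,Hi75} in the following form. Over a relatively compact open subset of its target, a proper modification is dominated by a projective resolution of that subset. This resolution can be chosen so that its exceptional set and the preimage of a given nowhere dense analytic set together form a simple normal crossing divisor.

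\begin{lemma}[Local vanishing]\label{vanishing}
Let $\nu:W\to U$ be a projective bimeromorphic morphism from a complex manifold to a Stein space. Let $L$ be a divisor on $W$ with $L\sim_\Q K_W+B$, where $B$ is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^1(W,\OO_W(L))=0$.
\end{lemma}

Indeed, $R^1\nu_*\OO_W(L)=0$ is the bimeromorphic case of the Kawamata--Viehweg vanishing theorem (see \cite[Theorem 3.7]{Ny87} for complex spaces), and Cartan's Theorem B gives the lemma.

\begin{lemma}\label{restrict}
Let $\X$ and $\X'$ be reduced irreducible spaces, proper and surjective over $\Delta$. A bimeromorphic map $\X\dashrightarrow\X'$ over $\Delta$ restricts to a bimeromorphic map between the reduced fibers over all but countably many points.
\end{lemma}

\begin{proof}
Passing to the graph, we may assume that the map is a proper modification. It is an isomorphism between the complements of two nowhere dense analytic sets. A component of a fiber has codimension one. So if it lies in one of these sets, it is one of their countably many irreducible components. Over all remaining points, the map is an isomorphism between dense Zariski open subsets of the fibers.
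\end{proof}

\section{Fiberwise bimeromorphism via vanishing orders}\label{s3}

\subsection{Vanishing along exceptional divisors}

\begin{prop}\label{order}
Let $\X\to\Delta$ be a family such that $X_0$ has canonical singularities. Let $\mu:Z\to\X$ be a resolution, and let $E$ be an irreducible component of $Z_0$ other than the strict transform of $X_0$. Then, for $m\ge1$, every section $\sigma$ of $\omega_\X^{[m]}$ satisfies
\[
\ord_E(\mu^*\sigma)>m\,(\ord_E t-1).
\]
\end{prop}

\begin{proof}
\Step{1}{A form of least order.}
Fix a smooth point $z$ of $E$ and put $x=\mu(z)$. For a germ at $x$ of a meromorphic function or form, let $v$ denote the order of its pull-back along the germ $(E,z)$, with $v(0)=\infty$. The stalk $\omega^{[m]}_{\X,x}$ is finitely generated over $\OO_{\X,x}$, so $v$ attains a minimum on it, say at $\eta$. It suffices to prove that $v(\eta)>m(v(t)-1)$.

Since $X_0$ is reduced, a form that vanishes along $X_0$ is divisible by $t$. As $v(t)>0$, minimality gives
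\begin{equation}\label{minimal}
v(\eta')>v(\eta)\quad\text{for every }\eta'\in\omega^{[m]}_{\X,x}\text{ that vanishes along }X_0.
\end{equation}
In particular, $\eta$ does not vanish identically on the irreducible germ $(X_0,x)$.

Choose a small connected Stein neighborhood $U$ of $x$ and a projective resolution $\nu:W\to U$ that factors through $\mu$, such that the divisors of $\nu^*\eta$ and $t$ together have simple normal crossing support. Let $C\subset W$ be the strict transform of $X_0\cap U$; it is smooth. Let $E'\subset W$ be the strict transform of the component of $E\cap\mu^{-1}(U)$ through $z$. Then $E'\not\subset C$, and $v=\ord_{E'}$ on meromorphic functions and forms on $U$. Set
\[
A:=\tfrac1m\dv(\nu^*\eta)-\dv(t)+C.
\]
Then $A\sim_\Q K_W+C$, and $A$ has no component in common with $C$. The coefficient of $E'$ in $A$ is $\alpha:=v(\eta)/m-v(t)$. We have to show that $\alpha>-1$.

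\Step{2}{Extension of the constant function $1$ from $C$.}
As a meromorphic section of $m(K_W+C)$, the form $t^{-m}\nu^*\eta$ has divisor $mA$. Its Poincar\'e residue is therefore an $m$-canonical form on $C$ with divisor $mA|_C$. This is the pull-back of the residue of $t^{-m}\eta$ on $X_0\cap U$. The latter is holomorphic at the smooth points of $X_0\cap U$, since $\X$ is smooth and $t$ is a coordinate at such points. As $X_0$ has canonical singularities, we get
\begin{equation}\label{adj}
A|_C\ge0.
\end{equation}
By the normal crossing condition, distinct components of $A$ cut out divisors on $C$ with no common component. Hence $\lceil A\rceil$ is effective near $C$, and the constant function $1$ is a section of $\OO_W(\lceil A\rceil)$ near $C$.

Since $\lceil A\rceil-C\sim_\Q K_W+(\lceil A\rceil-A)$, Lemma \ref{vanishing} shows that the restriction map
\[
H^0\big(W,\OO_W(\lceil A\rceil)\big)\longrightarrow H^0\big(C,\OO_W(\lceil A\rceil)|_C\big)
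\]
is surjective. Thus there is a meromorphic function $g$ on $W$, or equivalently on $U$, such that
\begin{equation}\label{g}
\dv(g)+\lceil A\rceil\ge0\qquad\text{and}\qquad g|_C=1.
\end{equation}

\Step{3}{Application of minimality.}
Where $\nu$ is an isomorphism we have $\dv(t)=C$. There $mA=\dv(\eta)$ is an effective integral divisor, so $\lceil A\rceil\le\dv(\eta)$. By \eqref{g}, the form $g\eta$ is holomorphic outside a subset of codimension at least two in $U$. Hence it is a section of $\omega_U^{[m]}$.

Now $(1-g)\eta$ is a section of $\omega_U^{[m]}$ that vanishes along $X_0$. By \eqref{minimal} we have $v(1-g)>0$, and therefore $v(g)=0$. Reading \eqref{g} along $E'$ gives $\lceil\alpha\rceil\ge0$, that is, $\alpha>-1$.
\end{proof}

\subsection{Comparison of the two central fibers}

\begin{thm}\label{fiberwise}
Let $\X\to\Delta$ and $\Y\to\Delta$ be families such that $X_0$ and $Y_0$ have canonical singularities and $\kappa(X_t)\ge0$ for uncountably many $t$. Then every bimeromorphic map $f:\X\dashrightarrow\Y$ over $\Delta$ induces a bimeromorphic map $X_0\dashrightarrow Y_0$.
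\end{thm}

\begin{proof}
Let $Z$ be a resolution of the graph of $f$, with projection $\rho:Z\to\Delta$. It is a resolution of both $\X$ and $\Y$.

We first find a nonzero pluricanonical form on $Z$. The sheaves $R^1\rho_*\OO_Z(mK_Z)$, $m\ge1$, are coherent, so they have torsion at only countably many points. By Lemma \ref{restrict} and generic smoothness, there is a point $c$ outside this set such that $Z_c$ is smooth and $\kappa(Z_c)\ge0$. Choose $m$ with $P_m(Z_c)>0$. The sequence
\[
0\longrightarrow\OO_Z(mK_Z)\xrightarrow{\ t-c\ }\OO_Z(mK_Z)\longrightarrow\OO_{Z_c}(mK_{Z_c})\longrightarrow0
\]
remains exact after applying $\rho_*$, by the choice of $c$. Since $\Delta$ is Stein, there is a nonzero form $\sigma\in H^0(Z,mK_Z)$.

The fibers $X_0$ and $Y_0$ are normal and connected. Their strict transforms $C,D\subset Z$ are thus prime divisors with $\ord_Ct=\ord_Dt=1$. Suppose that $C\ne D$, and put $k=\ord_C\sigma$. The poles of $t^{-k}\sigma$ lie on divisors that are exceptional over $\X$, so this form is the pull-back of a section of $\omega_\X^{[m]}$. Proposition \ref{order} with $E=D$ gives $\ord_D(t^{-k}\sigma)>0$, that is,
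\[
\ord_D\sigma>\ord_C\sigma.
\]
Exchanging $\X$ and $\Y$ gives the opposite strict inequality, a contradiction. So $C=D$, and this divisor maps bimeromorphically onto both $X_0$ and $Y_0$.
\end{proof}

\section{Specialization of bimeromorphic types via Puiseux series}\label{s4}

\subsection{From one very general fiber to the total spaces}

\begin{prop}\label{spread}
Let $\X\to S$ and $\Y\to S$ be universally normal, locally Moishezon families with irreducible fibers. Every point of $S$ lies in a coordinate disk $\Delta$ that has a countable subset $\Sigma$ with the following property. Suppose that $X_c$ is bimeromorphic to $Y_c$ for one $c\in\Delta\setminus\Sigma$. Then for every $s\in\Delta$ there are an integer $d\ge1$ and a disk $\Delta'$ around $0$ such that the pull-backs $\widetilde\X$ and $\widetilde\Y$ under
\[
\Delta'\longrightarrow\Delta,\qquad u\longmapsto s+u^d,
\]
are bimeromorphic over $\Delta'$.
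\end{prop}

\begin{proof}
\Step{1}{Choice of $\Delta$ and $\Sigma$.}
Over a small disk $\Delta$, the families are bimeromorphic to closed analytic subsets $\X',\Y'\subset\mathbb P^N\times\Delta$. After shrinking $\Delta$, these are the zero sets of finitely many homogeneous polynomials $p_i$ and $q_j$, respectively, with coefficients in $\OO(\Delta)$. This is the relative form of Chow's theorem \cite[Chapter 4]{Fs76}.

The coefficients generate a countable subring $R\subset\OO(\Delta)$. Let $\Sigma$ consist of the zeros of the nonzero elements of $R$, together with the points excluded by Lemma \ref{restrict} for $\X\dashrightarrow\X'$ and $\Y\dashrightarrow\Y'$. This set is countable. For $c\notin\Sigma$, evaluation at $c$ identifies $R$ with a subring of $\C$.

\Step{2}{Description of a birational map by finitely many identities.}
Let $c$ be as in the statement. By Chow's theorem, the projective varieties $X'_c$ and $Y'_c$ are birational. Represent a birational map and its inverse by $(N+1)$-tuples $F$ and $G$ of homogeneous polynomials of positive degree. For suitable $a,b\in\C^{N+1}$ we have
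\begin{equation}\label{identities}
\begin{aligned}
&q_j(F(x))=0\ \text{ and }\ x\wedge G(F(x))=0\ \text{ on }X'_c, &\quad& p_i(a)=0, &\quad& G(F(a))\neq0,\\
&p_i(G(y))=0\ \text{ and }\ y\wedge F(G(y))=0\ \text{ on }Y'_c, && q_j(b)=0, && F(G(b))\neq0,
\end{aligned}
\end{equation}
for all $i,j$. By the Nullstellensatz, the vanishing of a homogeneous polynomial $h$ on $X'_c$ is expressed by an identity $h^e=\sum h_ip_i$, and likewise for $Y'_c$. Fix such identities for \eqref{identities}. Let $R'\subset\C$ be the ring generated over $R$ by the coefficients of $F$, $G$ and all the multipliers $h_i$, and by the coordinates of $a$ and $b$. It is finitely generated over $R$.

\Step{3}{Replacement of the coefficients by Puiseux series.}
Let $\mathbb K$ be the field of convergent Puiseux series in $t-s$. It contains $R$ by Taylor expansion, and it is algebraically closed by Puiseux's theorem. Being uncountable, it has infinite transcendence degree over the fraction field of $R$. Hence $R\hookrightarrow\mathbb K$ extends to an injective homomorphism $R'\hookrightarrow\mathbb K$.

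For some $d$, the generators of $R'$ become meromorphic functions of $u=(t-s)^{1/d}$ on a disk $\Delta'$, with poles at most at $0$. An injective homomorphism preserves identities and nonzero elements. After shrinking $\Delta'$, we therefore obtain $F,G,a,b$, depending meromorphically on $u$, that satisfy \eqref{identities} on the fibers over $s+u^d$ for every $u\ne0$.

The base change is an open map, so it preserves nowhere dense analytic sets. Thus the pull-backs $\widetilde\X'$ and $\widetilde\Y'$ are bimeromorphic to the connected normal spaces $\widetilde\X$ and $\widetilde\Y$, and in particular are irreducible. By \eqref{identities}, $F$ and $G$ define meromorphic maps between them over $\Delta'$. These restrict to mutually inverse isomorphisms between the nonempty Zariski open sets
\[
\{u\ne0,\ G\circ F\ne0\}\subset\widetilde\X'
\qquad\text{and}\qquad
\{u\ne0,\ F\circ G\ne0\}\subset\widetilde\Y'.
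\]
Hence $\widetilde\X$ and $\widetilde\Y$ are bimeromorphic over $\Delta'$.
\end{proof}

\subsection{Families with canonical singularities}

\begin{proof}[Proof of Theorem \ref{main}]
The fibers are normal and connected, so Proposition \ref{spread} applies. Cover $S$ by countably many of the disks that it provides. We claim that each of them satisfies
\begin{equation}\label{local}
U_b\cap\Delta\text{ is uncountable}\quad\Longrightarrow\quad\Delta\subset U_b.
\end{equation}
Indeed, an uncountable subset of $\Delta$ contains a point outside $\Sigma$. Given $s\in\Delta$, Proposition \ref{spread} then yields a bimeromorphic map $\widetilde\X\dashrightarrow\widetilde\Y$ over $\Delta'$. The fibers of these two families are fibers of $\pi_1$ and $\pi_2$, and the central ones are $X_s$ and $Y_s$. Theorem \ref{fiberwise} gives $s\in U_b$.

If $U_b$ is uncountable, then some disk of the cover lies in $U_b$ by \eqref{local}. Again by \eqref{local}, a disk of the cover that meets a disk contained in $U_b$ is itself contained in $U_b$. Since $S$ is connected, $U_b=S$.
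\end{proof}

\begin{rem}
Apart from normality, canonical singularities were used only for \eqref{adj}, and only to see that $\lceil A\rceil$ is effective near $C$. If $X_0$ is log terminal, then all coefficients of $A|_C$ exceed $-1$, and the same conclusion follows. So Theorems \ref{fiberwise} and \ref{main} hold with ``log terminal'' in place of ``canonical'', with no $\Q$-Gorenstein assumption on the total spaces. In Theorem \ref{main} it is also enough that $\kappa(X_t)\ge0$ outside a countable subset of $S$.
\end{rem}

\subsection{Families with upper semi-continuous plurigenera}

Proposition \ref{spread} also removes the cycle spaces from the more general statement in \cite{CRT25}. Here we quote Takayama's inequality, which played no part above.

\begin{lemma}[{\cite[Theorem 3.1]{Tk07}}]\label{taka}
Let $Z\to\Delta$ be a projective surjective morphism with connected fibers from a complex manifold. If $C_1,\dots,C_k$ are pairwise disjoint smooth components of $Z_0$ of multiplicity one, then for each $m\ge1$ we have $\sum_iP_m(C_i)\le P_m(Z_t)$ for general $t$.
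\end{lemma}

\begin{thm}[{\cite[Theorem 7.13]{CRT25}}]\label{general}
Let $\X\to S$ and $\Y\to S$ be universally normal, locally Moishezon families with irreducible fibers. Suppose that for all $s\in S$ and $m\ge1$ we have $\kappa(X_s)\ge0$, and $P_m(Y_s)\ge P_m(Y_t)$ for $t$ near $s$. Then the set of $t\in S$ for which the reductions of $X_t$ and $Y_t$ are bimeromorphic is countable or equal to $S$.
\end{thm}

\begin{proof}
The hypotheses are stable under the base changes of Proposition \ref{spread}. So, by the proof of Theorem \ref{main}, it suffices to show that a bimeromorphic map $\X\dashrightarrow\Y$ over a disk induces one between the central fibers. We follow the count in \cite[Claim 6.6]{CRT25}.

Both central fibers have multiplicity one. Otherwise $t=w^k$ with $k\ge2$ for a local coordinate $w$ at a general point of the fiber, and the base change $u^2=w^k$ is not normal. Shrink the disk and blow up a projective model of $\X$ to obtain a common resolution $Z$ of $\X$ and $\Y$ that is projective over the disk. Its fibers are connected because $\X$ is normal.

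If the strict transforms of $X_0$ and $Y_0$ are distinct, further blow-ups make them smooth and disjoint. Choose $m$ with $P_m(X_0)>0$. Lemmata \ref{taka} and \ref{restrict} give, for very general $t$ near $0$,
\[
P_m(X_0)+P_m(Y_0)\le P_m(Z_t)=P_m(Y_t)\le P_m(Y_0).
\]
This is a contradiction, so the strict transforms coincide.
\end{proof}

\end{document}
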